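\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\title{Stochastic kinetic chemotaxis without a dispersion hypothesis:\\ existence, uniqueness and noise-induced blow-up}
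\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the stochastic Othmer--Dunbar--Alt model of chemotaxis for Lipschitz noise coefficients, with no assumption on the Jacobian of the stochastic flow. Data of any size give local solutions. Small data give solutions on a prescribed time interval, outside an event of superpolynomially small probability. In dimension two, small mass gives almost sure global existence. In every dimension $d\ge3$ the exceptional event cannot be removed: one smooth bounded noise field makes arbitrarily small smooth data blow up in arbitrarily short time with positive probability. We also prove pathwise uniqueness for local Lipschitz kernels. The main tool is a Strichartz estimate with a random weight that is independent of the past.
\end{abstract}

{\small\noindent\textbf{Keywords}: Stochastic kinetic chemotaxis, Strichartz estimates, pathwise uniqueness, blow-up.

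\noindent\textbf{MSC 2020}: 35R60, 60H15, 35B44, 92C17.}

\tableofcontents

\section{Introduction}
We study run-and-tumble motion of cells in a random force field. Between tumbles a cell follows
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=\sum_k\sigma^k(X_t,V_t)\circ d\beta^k_t ,
\end{equation}
where the $\beta^k$ are independent Brownian motions. Tumbles take place within a compact velocity set $V\subset\R^d$, $d\ge2$. For a kernel $K(x,v,v')$ on $\R^d\times V\times V$, extended by zero, put $\Q_K=\Q_K^+-\Q_K^-$ with
\[
\Q_K^+f(x,v)=\int_VK(x,v,v')f(x,v')\,dv',\qquad \Q_K^-f(x,v)=f(x,v)\int_VK(x,v',v)\,dv'.
\]
The cell density $f$ and the chemical signal $S$ solve
\begin{equation}\label{ivp}
\begin{gathered}
df+v\cdot\nabla_xf\,dt+\sum_k\dv_v(f\sigma^k)\circ d\beta^k=\Q_{K(t,S)}f\,dt,\qquad f(0)=f_0,\\
S-\Delta S=\rho=\int_{\R^d}f\,dv .
\end{gathered}
\end{equation}

This stochastic form of the model in \cite{ODA} is due to Gess, Herr and Niesdroy \cite{GHN}. Their main result \cite[Theorem 1.6]{GHN} gives weak martingale solutions for data that are small in $L^a$, where $\max(\frac d2,\frac d{d-1})\le a\le\frac{d+3}2$. It assumes that the flow $(X_{s,t},V_{s,t})$ of \eqref{sde} satisfies
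\begin{equation}\label{jac}
|\det D_vX_{s,t}(x,v)|\ge C|t-s|^d\qquad\text{for all }(x,v)\text{ and }|t-s|\le\tau_0 .
\end{equation}
The solution is local if $\tau_0>0$ is random. It lives on a given interval $[0,T]$ if $\tau_0$ is deterministic, which is verified in \cite{GHN} for certain affine fields. This leaves two questions: whether \eqref{jac} is needed, and whether small data give global solutions for general noise. We answer both, under the following assumptions.

\begin{ass}\label{assK}
The map $K:[0,\infty)\times W^{1,1}(\R^d)\to L^1(\R^d\times V\times V)$ is nonnegative, measurable in $t$ and continuous in $S$. For every $b\in[1,\infty]$ there is $\chi_b$ with
$\|K(t,S)\|_{L^b}\le\chi_b\|S\|_{W^{1,b}}$.
\end{ass}

\begin{ass}\label{assS}
The fields $\sigma^k\in C^1(\R^{2d};\R^d)$ satisfy $\dv_v\sigma^k=0$. The map $\sigma=(\sigma^k)_k$, with values in $\ell^2$, and the It\^o correction $\frac12\sum_k(\sigma^k\cdot\nabla_v)\sigma^k$ are globally Lipschitz, and both are bounded on $\{v=0\}$.
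\end{ass}

The bound on $K$ is contained in \cite[Assumption 1.1]{GHN}. We have made explicit that $K$ depends continuously on the current signal; a continuity property is also used in the limit passage of \cite{GHN}. Assumption \ref{assS} is \cite[Assumption 1.3]{GHN}, which is imposed there to construct the flow, together with boundedness on $\{v=0\}$. It allows bounded smooth fields and fields affine in $v$, the two types for which \eqref{jac} is discussed there. It also allows fields for which \eqref{jac} fails almost surely for every $\tau_0>0$, see Example \ref{ex}.

We fix an exponent $a$ with
\begin{equation}\label{range}
\tfrac32<a<2\quad\text{if }d=2,\qquad\qquad \tfrac d2\le a<\tfrac d2+1\quad\text{if }d\ge3 .
\end{equation}
Data in $L^1\cap L^b$ with larger $b$ are included by interpolation. Solutions are defined in Definition \ref{def}. They satisfy the martingale formulation of \eqref{ivp}.

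\begin{thm}\label{main}
Let Assumptions \ref{assK} and \ref{assS} hold. Let $0\le f_0\in L^1\cap L^a(\R^{2d})$ be supported in $\R^d\times V$, with mass $M=\|f_0\|_{L^1}$.
\begin{enumerate}
\item For every $T>0$ there is a solution on $[0,\tau]$, where $0<\tau\le T$ almost surely and
\[
\PP(\tau<T)\le C_m\|f_0\|_{L^a}^m\qquad\text{for every }m\ge1 .
\]
The constants $C_m$ do not depend on $f_0$.
\item If $d=2$, there is $M_*>0$, depending only on $a$, $V$ and $\chi_\infty$, such that for $M\le M_*$ there is a solution on $[0,\infty)$. In particular $M_*$ does not depend on the noise or on $\|f_0\|_{L^a}$.
\item Suppose that
\begin{equation}\label{lip}
|K(t,S_1)-K(t,S_2)|(x,v,v')\le C\big(|S_1-S_2|+|\nabla S_1-\nabla S_2|\big)(x),
\end{equation}
and, if $d=3$, that $f_0\in L^b$ for some $b>\frac32$. Then two solutions on the same stochastic basis agree on their common interval of existence. The solutions in (1) and (2) can be chosen probabilistically strong.
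\end{enumerate}
\end{thm}

Some restriction on the mass in (2) is necessary, already for $\sigma=0$ \cite{BC}. Our second theorem shows that for $d\ge3$ no smallness condition gives almost sure existence. Let $B_R$ be the closed ball of radius $R$ about the origin. Take $V=B_{10}$, a single Brownian motion, and
\begin{align}
K(S)(x,v,v')&=\big(v\cdot\nabla S(x)-\tfrac12|\nabla S(x)|-|S(x)|\big)_+\one_{B_1}(v)\one_{B_1}(v'),\label{exK}\\
\sigma(x,v)&=-\zeta(|x|)\Big[\eta(|v|)\,x+\frac{\eta'(|v|)}{(d-1)|v|}\big(|v|^2x-(x\cdot v)v\big)\Big].\label{exS}
\end{align}
Here $\zeta$ and $\eta$ are smooth, $\zeta$ has compact support, $\zeta=1$ and $\eta=0$ on $[0,1]$, and $\eta=1$ on $[2,\infty)$. The kernel satisfies Assumption \ref{assK} and \eqref{lip}. A direct computation gives $\dv_v\sigma=0$, and $\sigma$ is bounded with all its derivatives. So it satisfies Assumption \ref{assS} and the hypotheses of \cite[Lemma 4.1]{GHN}.

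\begin{thm}\label{blow}
Let $d\ge3$ and let $K,\sigma$ be given by \eqref{exK} and \eqref{exS}. Let $f_0\ge0$ be bounded, compactly supported in $\R^d\times V$, positive almost everywhere on $B_1\times V$, and invariant under $(x,v)\mapsto(Ox,Ov)$ for all $O\in O(d)$. For every $T>0$ there is $c>0$ such that every solution on an interval $[0,\tau]$ satisfies
\[
\PP(\tau<T)\ge c .
\]
Moreover, there is no weak martingale solution on $[0,T]$ in the sense of \cite[Definition 2.1]{GHN}, for any of the exponents in \cite[Theorem 1.6]{GHN}.
\end{thm}

The theorem applies to $\eps f_0$ for every $\eps>0$. Without noise, these data have solutions on $[0,T]$ for small $\eps$, by Theorem \ref{main}(1). Hence the deterministic dispersion time in \cite[Theorem 1.6(2)]{GHN} can be dispensed with if $d=2$, and cannot if $d\ge3$.

There are three difficulties. First, the flow need not be differentiable, and it may focus somewhere in every time interval. We measure its distortion after time $t$ by a maximal function and prove Strichartz estimates with this function as a weight. The weight depends only on future increments of the noise, whereas the solution is adapted. Conditioning therefore removes it.

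Second, the mass is scaling critical for $d=2$. An estimate that is linear in the solution and has the factor $M$ requires an endpoint Strichartz estimate. We obtain one by giving up an arbitrarily small amount of integrability in $v$.

Third, the noise preserves all $L^a$ norms, so it cannot by itself make the data large. In Theorem \ref{blow} it traps the fast cells near a point. Their signal draws in the slow cells until these collapse under their own signal.

\begin{remark}
Our solutions belong to the spaces $L^r_tL^p_xL^q_v$ of \cite{GHN} up to an arbitrarily small loss in $q$, for $a$ as in \eqref{range}; see Lemma \ref{higher}. We do not determine the best $M_*$. We do not treat $a\le\frac32$ for $d=2$, nor uniqueness for $d=3$ and data only in $L^1\cap L^{3/2}$.
\end{remark}

\subsection{Comments on the literature}
Kinetic Strichartz estimates go back to Castella and Perthame \cite{CP}. Bournaveas, Calvez, Guti\'errez and Perthame \cite{BCGP} applied them to the gain term of the deterministic model, obtained global solutions for small data, and noted local existence for large data. The endpoint estimate is false \cite{BBGL}. Ovcharov \cite{O} gave a substitute for bounded velocities, and our proof of such a substitute uses the atomic decomposition of Keel and Tao \cite{KT}. The pointwise maximal inequality in Section \ref{sec:str} is the one underlying Haj\l asz's Sobolev spaces \cite{H}. Its use for flows is due to Crippa and De Lellis \cite{CD}.

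For the deterministic planar model with kernel $(v\cdot\nabla S)_+$ and spherical symmetry, Bournaveas and Calvez \cite{BC} proved global existence for small mass and, by a virial identity, blow-up for large mass. They remarked that a critical Strichartz estimate would give a simple proof of the former. Lemma \ref{planar} follows this suggestion, and Lemma \ref{step} is a virial argument.

Theorem \ref{blow} is analogous to the result of de Bouard and Debussche \cite{dBD} for the supercritical Schr\"odinger equation. As there, the noise is made to follow a deterministic control with positive probability. For blow-up at large mass in a parabolic stochastic Keller--Segel system, see \cite{MT}.

\subsection{Structure of the paper}
Section \ref{sec:not} fixes the notion of solution. Section \ref{sec:str} contains the linear estimates. Theorem \ref{main} is proved in Section \ref{sec:ex} and Theorem \ref{blow} in Section \ref{sec:bu}.

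\section{Notation and preliminaries}\label{sec:not}
We write $z=(x,v)$, $\la v\ra=(1+|v|^2)^{1/2}$, $\|\cdot\|_b=\|\cdot\|_{L^b}$ and $L^m_\omega\X=L^m(\Omega;\X)$. A prime on an exponent denotes its conjugate. Filtrations satisfy the usual conditions.

Under Assumption \ref{assS}, equation \eqref{sde} generates a jointly continuous flow of homeomorphisms $\Phi_{s,t}=(X_{s,t},V_{s,t})$, with inverses $\Psi_{s,t}$ \cite[Section 4.5]{K}. The flow preserves Lebesgue measure (\cite[Lemma 3.1]{GHN}, \cite[Section 4.3]{K}), and $(\Phi_{t,u})_{u\ge t}$ is independent of $\F_t$. The Burkholder--Davis--Gundy and Gronwall inequalities give, for $m<\infty$ and $0\le u-t\le T$,
\begin{align}
\Big\|\sup_{t\le s\le u}|V_{t,s}(x,v)-v|\Big\|_{L^m_\omega}&\le C(u-t)^{1/2}\la v\ra,\label{one}\\
\|V_{t,u}(x,v)-V_{t,u}(x,w)-(v-w)\|_{L^m_\omega}&\le C(u-t)^{1/2}|v-w|,\label{two}
\end{align}
where $C$ depends only on $d,m,T$ and $\sigma$. We set $\D g(t)=\int_0^tg(s)\circ\Psi_{s,t}\,ds$.

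For $a$ as in \eqref{range} put
\[
p_a=\frac{ad}{d-1},\qquad \alpha=a'd .
\]
Then $1+\frac1d<a<\frac\alpha2$ and $\frac1{p_a}-\frac1\alpha=\frac1a-\frac1d\in[0,\frac1d]$. We have $S=G*\rho$ with the Bessel kernel $G$. Recall that $G\in W^{1,c}$ for $1\le c<\frac d{d-1}$, and that
\begin{equation}\label{bessel}
\|G*\rho\|_{W^{1,c}}\le C\|\rho\|_b\qquad\text{if }1<b\le c<\infty\text{ and }\tfrac1b-\tfrac1c\le\tfrac1d .
\end{equation}
With H\"older's inequality and $\frac1{c_0}=\frac1a+\frac1\alpha<1$, we obtain
\begin{equation}\label{basic}
\|K(t,S)\|_\alpha\le C\|\rho\|_{p_a},\qquad
\|\Q^\pm_Kf\|_{L^1\cap L^{c_0}}\le C\|K\|_\alpha\|f\|_{L^1\cap L^a}.
\end{equation}

\begin{definition}\label{def}
A \emph{solution on $[0,\tau]$} consists of a stochastic basis with Brownian motions $\beta^k$, a stopping time $\tau$ with values in $(0,\infty]$, and a nonnegative adapted process $f$ with the following property. Almost surely, on each bounded interval $I=[0,\tau\wedge T]$,
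\[
f\in C(I;L^1)\cap L^\infty(I;L^a),\qquad \rho\in L^a(I;L^{p_a}),
\]
and
\begin{equation}\label{mild}
f(t)=f_0\circ\Psi_{0,t}+\D[\Q_{K(\cdot,S)}f](t).
\end{equation}
It is \emph{probabilistically strong} if $f$ and $\tau$ are adapted to the augmented Brownian filtration.
\end{definition}

By \eqref{basic}, the gain and loss terms are integrable. Since $\int\Q_Kf\,dv=0$, mass is conserved. For almost every $z$ the function $f(t,\Phi_{0,t}z)$ is absolutely continuous in $t$, with derivative $(\Q_Kf)(t,\Phi_{0,t}z)$. Let $\varphi\in C_c^\infty$. We apply It\^o's formula to $f(t,\Phi_{0,t}z)\varphi(\Phi_{0,t}z)$ and integrate in $z$, after stopping $\int_0^t\|\Q_Kf\|_1ds$. This gives
\[
d\la f,\varphi\ra=\Big(\big\la f,v\cdot\nabla_x\varphi+\tfrac12\textstyle\sum_k(\sigma^k\cdot\nabla_v)^2\varphi\big\ra+\la\Q_Kf,\varphi\ra\Big)dt+\sum_k\la f,\sigma^k\cdot\nabla_v\varphi\ra\,d\beta^k,
\]
which is the martingale formulation of \cite[Definition 2.1]{GHN}.

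\begin{definition}
Let $1<b<\infty$. We call $(r,p,q)$ \emph{$b$-admissible} if
\[
b\le r<\infty,\qquad \frac1p=\frac1b-\frac1{rd},\qquad \frac1b+\frac1{rd}<\frac1q\le1 .
\]
We call $(\tilde r,\tilde p,\tilde q)$ a \emph{$b$-source triple} if its conjugate triple is $b'$-admissible, that is,
\[
1<\tilde r\le b,\qquad \frac1{\tilde p}=\frac1b+\frac1{\tilde r'd},\qquad 0\le\frac1{\tilde q}<\frac1b-\frac1{\tilde r'd}.
\]
\end{definition}
The endpoint $r=b$ is allowed, and the condition on $q$ is open. In particular $(a,p_a,1)$ is $a$-admissible.

\section{Stochastic kinetic transport and Strichartz estimates}\label{sec:str}
In this section $J=[t_0,t_1]$ is a deterministic interval of length at most $T$.

\subsection{Dispersion away from a random set}
For $t\le u$ in $J$ let $Y_{t,u}(x,v)=V_{t,u}(x,v)-v$, and define
\begin{gather*}
Y^\#_{t,u}(x,v)=\sup_{\ell>0}\frac1{\ell(1+|v|+\ell)|B_\ell|}\int_{v+B_\ell}|Y_{t,u}(x,w)-Y_{t,u}(x,v)|\,dw,\\
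\Gamma(t,x,v)=\int_t^{t_1}(u-t)^{-5/4}Y^\#_{t,u}(x,v)\,du,\qquad \NN(t,x,v)=\la v\ra+\Gamma(t,x,v).
\end{gather*}
These functions are jointly measurable, because $Y$ is continuous.

\begin{lem}\label{disp}
\begin{enumerate}
\item The field $\Gamma(t,\cdot,\cdot)$ is independent of $\F_t$. For $m>d$ we have, uniformly in $t$ and $x$,
\[
\E\int_{\R^d}\Gamma(t,x,v)^m\,dv\le C|J|^{m/4}.
\]
\item There is $c_d>0$ with the following property. If $\NN(t,x,v)\le N$, $\NN(t,x,w)\le N$, $u\in J$ and $0\le u-t\le c_dN^{-8}$, then
\[
|X_{t,u}(x,v)-X_{t,u}(x,w)|\ge\tfrac12(u-t)|v-w| .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Independence is clear. Fix $t,u,x$. By \eqref{two} and the characterization of Sobolev spaces by difference quotients, $Y=Y_{t,u}(x,\cdot)$ lies almost surely in $W^{1,m}_{\rm loc}$, and $\E|D_vY|^m\le C(u-t)^{m/2}$ almost everywhere. Since $m>d$,
\[
\E\int\la v\ra^{-m}|D_vY|^m\,dv\le C(u-t)^{m/2}.
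\]
As $Y$ is continuous, Poincar\'e's inequality, summed over dyadic balls, bounds the mean of $|Y-Y(v)|$ on $v+B_\ell$ by $C\ell$ times the supremum of the means of $|D_vY|$ on $v+B_{\ell'}$, $\ell'\le\ell$. Hence $Y^\#$ is bounded by a multiple of the Hardy--Littlewood maximal function of $\la\cdot\ra^{-1}|D_vY|$. The maximal theorem gives $\|Y^\#\|_{L^m(\Omega\times\R^d)}\le C(u-t)^{1/2}$. Minkowski's inequality in $u$ proves the claim.

(2) Let $\ell=|v-w|\le2N$. The ball with diameter $[v,w]$ lies in both $v+B_\ell$ and $w+B_\ell$. Averaging the triangle inequality over it gives
\[
|Y_{t,s}(x,v)-Y_{t,s}(x,w)|\le2^{d+2}N\ell\,\big(Y^\#_{t,s}(x,v)+Y^\#_{t,s}(x,w)\big).
\]
The integral of the right side over $s\in[t,u]$ is at most $2^{d+3}N^2\ell(u-t)^{5/4}$. Now use $X_{t,u}(x,v)=x+(u-t)v+\int_t^uY_{t,s}(x,v)\,ds$.
\end{proof}

\subsection{Pathwise estimates with a weight}
\begin{lem}\label{weighted}
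Let $(r,p,q)$ be $b$-admissible and let $(\tilde r,\tilde p,\tilde q)$ be a $b$-source triple. There are $\kappa$ and $C$, depending only on $d$ and the exponents, such that almost surely, for all $\phi\ge0$ and $g\ge0$,
\begin{align}
\|\NN^{-\kappa}\,\phi\circ\Psi_{0,t}\|_{L^r(J;L^p_xL^q_v)}&\le C(1+|J|)\|\phi\|_b,\label{hom}\\
\Big\|\int_Jg(t)\circ\Phi_{0,t}\,dt\Big\|_b&\le C(1+|J|)\|\NN^\kappa g\|_{L^{\tilde r}(J;L^{\tilde p}_xL^{\tilde q}_v)}.\label{dual}
\end{align}
\end{lem}
\begin{proof}
By Lemma \ref{disp}, almost surely $\NN$ is finite almost everywhere. So \eqref{dual} is the dual of \eqref{hom} with exponent $b'$. Let $A_t=\{z:\NN(t,z)\le N\}$, where $N\ge1$, and let $I\subset J$ be an interval of length at most $c_dN^{-8}$. It suffices to show
\begin{equation}\label{piece}
\|\one_{A_t}\,\phi\circ\Psi_{0,t}\|_{L^r(I;L^p_xL^q_v)}\le CN^{C}\|\phi\|_b .
\end{equation}
Indeed, \eqref{hom} then follows for large $\kappa$ by summing over intervals and over dyadic $N$.

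\textbf{Step 1:} \emph{A measure bound.} For $t<u$ in $I$ and $E,E'\subset\R^d$, let $Z$ be the set of $z\in A_t$ with $x\in E$, $\Phi_{t,u}(z)\in A_u$ and $X_{t,u}(z)\in E'$. Then
\begin{equation}\label{meas}
|Z|\le CN^d\min\big((u-t)^{-d}|E||E'|,\ |E|,\ |E'|\big).
\end{equation}
The last two bounds follow from $|v|\le N$ on $A_t$ and $A_u$, and from measure preservation. For the first, fix $x\in E$. By Lemma \ref{disp}(2), the section of $Z$ over $x$ is the image of a subset of $E'$ under a map with Lipschitz constant $2/(u-t)$.

\textbf{Step 2:} \emph{The case $b=r=2$.} Here $p=\frac{2d}{d-1}$ and $q'>p$. Let $\psi(t)\ge0$ be supported in $A_t$. By duality we must bound
\begin{equation}\label{tt}
\Big\|\int_I\psi(t)\circ\Phi_{0,t}\,dt\Big\|_2^2=2\iint_{t<u}\int\psi(t,z)\psi(u,\Phi_{t,u}z)\,dz\,dt\,du
\end{equation}
by $CN^d\|\psi\|^2_{L^2_tL^{p'}_xL^{q'}_v}$.

For $j\in\mathbb Z$ let $\lambda_j(t)$ be the value at $2^j$ of the decreasing rearrangement of $x\mapsto\|\psi(t,x,\cdot)\|_{q'}$. Let $E_j(t)$ be the set on which this function lies in $(\lambda_{j+1}(t),\lambda_j(t)]$, and put $c_j=2^{j/p'}\lambda_j$. Then $|E_j(t)|\le2^{j+1}$ and, since $p'\le2$,
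\[
\sum_jc_j(t)^2\le C\|\psi(t)\|^2_{L^{p'}_xL^{q'}_v}.
\]
Write $\psi_j=\psi\one_{E_j}$, so that $\|\psi_j(t)\|_{q'}\le C\lambda_j(t)2^{j/q'}$. Put $\theta=1-2/q'$, which exceeds $1/d$. H\"older's inequality and \eqref{meas} give
\[
\int\psi_j(t,z)\psi_k(u,\Phi_{t,u}z)\,dz\le CN^dc_j(t)c_k(u)\,h_{jk}(u-t),
\]
where
\[
h_{jk}(s)=2^{(j+k)(1/q'-1/p')}\min\big(2^{j+k}s^{-d},2^{\min(j,k)}\big)^\theta .
\]
Since $\int_0^\infty\min(As^{-d},B)^\theta ds=CA^{1/d}B^{\theta-1/d}$, we find
\[
\|h_{jk}\|_{L^1(0,\infty)}=C\,2^{-|j-k|(1/p-1/q')}.
\]
Young's inequality, in time and then in $(j,k)$, bounds \eqref{tt} by $CN^d\sum_j\|c_j\|^2_{L^2(I)}$, as required.

\textbf{Step 3:} \emph{Other exponents.} Apply Step 2 to $\phi^{b/2}$. This gives \eqref{piece} for $r=b$ and all $q$ slightly below $\frac{bd}{d+1}$, where $q<1$ is permitted. We also have $\|\phi\circ\Psi_{0,t}\|_b=\|\phi\|_b$ for each $t$. H\"older's inequality between these two bounds gives \eqref{piece} for every $r\ge b$ and $1/q$ slightly above $\frac1b+\frac1{rd}$. Smaller $q$ follow from H\"older's inequality on $\{|v|\le N\}$.
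\end{proof}

\subsection{Removal of the weight}
We use the following form of Stein's inequality \cite{S}. For $1<m,r<\infty$, the map $(\xi_t)\mapsto(\E[\xi_t|\F_t])$ is bounded on $L^m(\Omega;L^r(J))$, with a constant depending only on $m$ and $r$. To see this for $m\ge r$, note that for $\xi\ge0$ and a random variable $\vartheta\ge0$, Jensen's inequality gives
\[
\E\Big[\vartheta\int_J\E[\xi_t|\F_t]^r\,dt\Big]\le\E\Big[\sup_t\E[\vartheta|\F_t]\int_J\xi_t^r\,dt\Big],
\]
and apply Doob's inequality. The case $m<r$ follows because the map is self-adjoint.

\begin{prop}[Strichartz estimates]\label{str}
Let $1<b<\infty$. Let $\X$ be $L^\infty(J;L^b)$, or $L^r(J;L^p_xL^q_v)$ for a $b$-admissible triple. Let $\Y=L^{\tilde r}(J;L^{\tilde p}_xL^{\tilde q}_v)$ for a $b$-source triple. Let $\phi\ge0$ be deterministic and $g\ge0$ progressively measurable, both supported in $\{v\in V\}$. Then
\[
F(t)=\phi\circ\Psi_{t_0,t}+\int_{t_0}^tg(s)\circ\Psi_{s,t}\,ds
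\]
satisfies
\begin{align}
\|F\|_{L^{\tilde r}_\omega\X}&\le C\big(\|\phi\|_b+\|g\|_{L^{\tilde r}_\omega\Y}\big),\label{s1}\\
\|F\|_{L^m_\omega\X}&\le C_m\big(\|\phi\|_b+\|g\|_{L^\infty_\omega\Y}\big),\qquad m<\infty.\label{s2}
\end{align}
The constants depend only on $d$, $V$, $T$, $\sigma$ and the exponents. There is $h>0$, depending on $\sigma$, $V$, $d$ and the exponents but not on $t_0$, such that for $|J|\le h$ the constant in \eqref{s1} depends only on $d$, $V$ and the exponents.
\end{prop}
\begin{proof}
Let $W(t,z)=\sup_{t\le u\le t_1}\la V_{t,u}(z)\ra$. This field is independent of $\F_t$. By \eqref{one} its moments are bounded uniformly for $v\in V$. For $k\ge0$ define
\[
H=(W(t_0)^k\phi)\circ\Phi_{0,t_0}+\int_J(W^kg)(t)\circ\Phi_{0,t}\,dt .
\]
Then $\la v\ra^kF(t)\le H\circ\Psi_{0,t}$ for $t\in J$.

\textbf{Step 1:} \emph{The bounds \eqref{s1} and \eqref{s2} hold with $\|H\|_b$ in place of $\|F\|_\X$.} By Minkowski's inequality, $\|W(t_0)^k\phi\|_b$ has $L^m_\omega$ norm at most $C_m\|\phi\|_b$ for $m\ge b$, hence for all $m$.

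Choose $q_1<\tilde q$ such that $(\tilde r,\tilde p,q_1)$ is still a source triple, and let $\frac1\mu=\frac1{q_1}-\frac1{\tilde q}$. Put
\[
A(t,x)=\|\NN^\kappa W^k(t,x,\cdot)\|_{L^\mu(V)},\quad
\xi(t)=\big\|A(t,x)\|g(t,x,\cdot)\|_{\tilde q}\big\|_{L^{\tilde p}_x},\quad
\gamma(t)=\|g(t)\|_{L^{\tilde p}_xL^{\tilde q}_v}.
\]
By \eqref{dual} and H\"older's inequality, the second term of $H$ has $L^b$ norm at most $C\|\xi\|_{L^{\tilde r}(J)}$. The field $A(t,\cdot)$ is independent of $\F_t$, and Lemma \ref{disp} bounds all its moments uniformly in $(t,x)$. Since $g(t)$ is $\F_t$-measurable,
\begin{equation}\label{cond}
\E[\xi(t)^m|\F_t]\le C_m\gamma(t)^m .
\end{equation}
This follows from Minkowski's inequality if $m\ge\tilde p$, and then from Jensen's inequality for smaller $m$.

Integrating \eqref{cond} with $m=\tilde r$ gives the first bound. For the second, normalize so that $\int_J\gamma^{\tilde r}\le1$ almost surely. For $m\ge\tilde r$, Jensen's inequality gives
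\[
\Big(\int_J\xi^{\tilde r}dt\Big)^{m/\tilde r}\le\int_J(\xi/\gamma)^m\gamma^{\tilde r}\,dt,
\]
and the right side has expectation at most $C_m$ by \eqref{cond}.

\textbf{Step 2:} \emph{For suitable $k$ and all $1<m<\infty$, $\|F\|_{L^m_\omega\X}\le C\|H\|_{L^m_\omega L^b}$.} This is immediate for $\X=L^\infty_tL^b$. Otherwise choose $q_2>q$ with $(r,p,q_2)$ admissible. Let $\kappa$ now be the exponent in \eqref{hom} for this triple, and take $k=\kappa+d+1$ and $\frac1\mu=\frac1q-\frac1{q_2}$. The field
\[
A'(t,x)=\|\NN^\kappa(t,x,v)\la v\ra^{-k}\|_{L^\mu_v(\R^d)}
\]
is independent of $\F_t$, and $\E A'(t,x)\le C$ by Lemma \ref{disp}. H\"older's inequality gives
\[
\frac{\|F(t,x,\cdot)\|_q}{A'(t,x)}\le\|(\NN^{-\kappa}H\circ\Psi_{0,t})(x,\cdot)\|_{q_2}.
\]
The numerator is $\F_t$-measurable, and $\E[1/A']\ge1/\E A'$. Conditioning on $\F_t$ and using Minkowski's inequality in $x$, we get
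\[
\|F(t)\|_{L^p_xL^q_v}\le C\,\E\big[\|\NN^{-\kappa}H\circ\Psi_{0,t}\|_{L^p_xL^{q_2}_v}\big|\F_t\big].
\]
Stein's inequality and \eqref{hom}, which holds simultaneously for all functions $H$, complete the step.

Finally, the noise enters the proof of \eqref{s1} only through finitely many moments of $\Gamma$ and $W$. By Lemma \ref{disp} and \eqref{one}, for small $|J|$ these have bounds that depend only on $V$ and their order.
\end{proof}

If only $\|g\|_\Y<\infty$ almost surely, stopping this norm shows that $\|F\|_\X<\infty$ almost surely.

\section{Solutions of the chemotaxis system}\label{sec:ex}
\subsection{A delayed equation}
We may assume $f_0\ne0$. Let $f_n$ solve \eqref{mild} with the kernel
\[
K_n(t)=\min\big(K(t,S_n(t-\tfrac1n)),\,n\big)\quad\text{for }t>\tfrac1n,\qquad K_n(t)=0\quad\text{otherwise},
\]
where $S_n=G*\rho_n$ and $\rho_n=\int f_n\,dv$. On each interval $[\frac jn,\frac{j+1}n]$ the kernel is known and bounded. In the coordinates of the flow, the equation is then a linear differential equation in $L^1\cap L^a$ with bounded coefficients. Picard iteration gives a global adapted solution of mass $M$. It is nonnegative, because $\Q_{K_n}+n|V|$ is a positive operator. With $g_n=\Q^+_{K_n}f_n$ we have
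\begin{equation}\label{dom}
0\le f_n\le f_0\circ\Psi_{0,t}+\D g_n .
\end{equation}
For fixed $n$ and $T$, the $L^\infty(0,T;L^1\cap L^a)$ norm of $f_n$ has a deterministic bound. Hence $g_n\in L^\infty_\omega L^a(0,T;L^{c_0}_xL^\infty_v)$. Since $(a,c_0,\infty)$ is an $a$-source triple, \eqref{s2} shows that all $a$-admissible norms of $f_n$ have finite moments.

\subsection{A-priori estimates}
Let $r=a+a'$ and $\frac1{p_1}=\frac1a-\frac1{rd}$. The triple $(r,p_1,\alpha')$ is $a$-admissible, because $r(d-1)>a'$. Define
\[
\nn f_t=\|f\|_{L^a(0,t;L^{p_a}_xL^1_v)}+\|f\|_{L^r(0,t;L^{p_1}_xL^{\alpha'}_v)} .
\]
Put $\frac1{\tilde r}=\frac1a+\frac1r$ and $\frac1{\tilde p}=\frac1\alpha+\frac1{p_1}$. Then $\frac1{\tilde r'd}=\frac1\alpha-\frac1{rd}>0$. Since $\alpha>2a$, the triple $(\tilde r,\tilde p,\alpha)$ is an $a$-source triple. By H\"older's inequality and \eqref{basic},
\begin{equation}\label{quad}
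\|g_n\|_{L^{\tilde r}(0,t;L^{\tilde p}_xL^\alpha_v)}\le\|K_n\|_{L^a(0,t;L^\alpha)}\|f_n\|_{L^r(0,t;L^{p_1}_xL^{\alpha'}_v)}\le C\nn{f_n}_t^2 .
\end{equation}

\begin{lem}\label{local}
For $T>0$ there is $\Lambda_0>0$, independent of $f_0$, with the following property. Let $\Lambda=\min(\Lambda_0,\|f_0\|_a^{1/2})$ and $\tau_n=T\wedge\inf\{t:\nn{f_n}_t\ge\Lambda\}$. Then
\[
\lim_{t\downarrow0}\sup_n\PP(\tau_n<t)=0,\qquad \sup_n\PP(\tau_n<T)\le C_m\|f_0\|_a^m,\qquad \sup_n\E\|f_n\|_{L^\infty(0,\tau_n;L^a)}<\infty .
\]
\end{lem}
\begin{proof}
Apply \eqref{s1} to $g_n\one_{[0,t\wedge\tau_n]}$. By \eqref{dom} and \eqref{quad},
\[
\big\|\nn{f_n}_{t\wedge\tau_n}\big\|_{L^{\tilde r}_\omega}\le\big\|\nn{f_0\circ\Psi_{0,\cdot}}_t\big\|_{L^{\tilde r}_\omega}+C\Lambda\big\|\nn{f_n}_{t\wedge\tau_n}\big\|_{L^{\tilde r}_\omega}.
\]
Choose $\Lambda_0$ with $C\Lambda_0\le\frac12$ and absorb the last term. The first term on the right tends to zero with $t$, by \eqref{s2} and dominated convergence. Chebyshev's inequality gives the first claim.

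Next, \eqref{s2} and \eqref{quad} bound the $L^m_\omega$ norms of $\nn{f_n}_{\tau_n}$ and of $\|f_n\|_{L^\infty(0,\tau_n;L^a)}$ by $C_m(\|f_0\|_a+\Lambda^2)\le2C_m\|f_0\|_a$. This proves the third claim. If $\|f_0\|_a\le\Lambda_0^2$, Chebyshev's inequality with exponent $2m$ proves the second. Otherwise the second claim is trivial.
\end{proof}

\begin{lem}\label{planar}
Let $d=2$. There is $M_*=M_*(a,V,\chi_\infty)>0$ such that, if $M\le M_*$, then for every $T$
\[
\sup_n\E\big(\nn{f_n}_T+\|f_n\|_{L^\infty(0,T;L^a)}\big)<\infty .
\]
\end{lem}
\begin{proof}
Here $p_a=2a>2$ and $\frac1{c_0}=\frac12+\frac1{p_a}$. Put $\theta=p_a'/2\in(0,1)$. We have $G+|\nabla G|\le C|x|^{-1}$. Splitting the convolution at a radius and optimizing gives the first of the bounds
\[
\|G*\rho\|_{W^{1,\infty}}\le CM^{1-\theta}\|\rho\|_{p_a}^\theta,\qquad \|\rho\|_{c_0}\le M^\theta\|\rho\|_{p_a}^{1-\theta}.
\]
The second is H\"older's inequality. Consequently,
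\[
\|g_n(t)\|_{L^{c_0}_xL^\infty_v}\le C\chi_\infty M\,\|\rho_n(t-\tfrac1n)\|_{p_a}^\theta\|\rho_n(t)\|_{p_a}^{1-\theta}\quad\text{for }t>\tfrac1n .
\]
Let $y(t)=\|\rho_n\|_{L^a(\Omega\times(0,t);L^{p_a})}$, which is finite. Then
\begin{equation}\label{lin}
\|g_n\|_{L^a(\Omega\times(0,t);L^{c_0}_xL^\infty_v)}\le C\chi_\infty M\,y(t).
\end{equation}

We apply \eqref{s1} with the triples $(a,p_a,1)$ and $(a,c_0,\infty)$, and let $h$ be as in Proposition \ref{str}. To estimate $\rho_n$ on $[t,t+h]$, split the source in \eqref{dom} at time $t$. For the earlier part and the initial datum take $J=[0,T+h]$. For the later part take $J=[t,t+h]$. For $t\le T$ this gives
\[
y(t+h)\le y(t)+C_T\|f_0\|_a+C_T\chi_\infty M\,y(t)+C_0\chi_\infty M\,y(t+h),
\]
where $C_0$ depends only on $a$ and $V$. If $C_0\chi_\infty M\le\frac12$, the last term can be absorbed. After finitely many steps we obtain a bound on $y(T)$ that is uniform in $n$. The claim follows from \eqref{dom}, \eqref{lin} and \eqref{s1}.
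\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (1) and (2)}
In case (1) take $\tau_n$ from Lemma \ref{local}. In case (2) take $\tau_n=\infty$.

\textbf{Step 1:} \emph{Tightness.} For each finite $T'$, the random variables
\begin{equation}\label{bd}
\nn{f_n}_{\tau_n\wedge T'}+\|f_n\|_{L^\infty(0,\tau_n\wedge T';L^a)}
\end{equation}
have bounded expectation. By \eqref{basic}, they control $\Q_{K_n}f_n$ in $L^a(0,\tau_n\wedge T';L^1\cap L^{c_0})$. For $\varphi\in C_c(\R^{2d})$ and $s<t$,
\[
|\la f_n(t)-f_n(s),\varphi\ra|\le M\|\varphi\circ\Phi_{0,t}-\varphi\circ\Phi_{0,s}\|_\infty+\|\varphi\|_\infty\int_s^t\|\Q_{K_n}f_n\|_1\,du .
\]
The first term does not depend on $n$. It tends to zero with $t-s$, locally uniformly in time, because $\Phi$ and $\Psi$ are continuous. Let $\mathcal M$ be the compact metrizable space of nonnegative measures of mass at most $M$, with the vague topology. By the Arzel\`a--Ascoli theorem, the laws of $f_n(\cdot\wedge\tau_n)$ are tight in $C([0,\infty);\mathcal M)$.

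\textbf{Step 2:} \emph{The limiting basis.} Apply Skorokhod's theorem along a subsequence to
\[
\big(\beta,\ \Phi_{0,\cdot},\ \Psi_{0,\cdot},\ \tau_n,\ f_n(\cdot\wedge\tau_n)\big),
\]
with locally uniform topologies for the paths and flows. We obtain almost sure convergence to some $(\beta,\Phi_{0,\cdot},\Psi_{0,\cdot},\tau,f)$. The joint law of the first three entries does not depend on $n$, so $\Phi$ is the flow driven by $\beta$.

The increments of $\beta$ after time $t$ are independent of the paths of $\beta$, $\cdot\wedge\tau_n$ and $f_n(\cdot\wedge\tau_n)$ on $[0,t]$. This property passes to the limit. Thus $\beta$ is Brownian for the augmented filtration generated by $\beta$, $\cdot\wedge\tau$ and $f$, and $\tau$ is a stopping time. Since $\PP(\tau<t)\le\liminf_n\PP(\tau_n<t)$, Lemma \ref{local} gives the assertions on $\tau$.

\textbf{Step 3:} \emph{The equation.} Fix $T'$. By Fatou's lemma, for almost every $\omega$ the quantities \eqref{bd} are bounded along a subsequence. We fix such an $\omega$ and work on $[0,t]$ with $t<\tau\wedge T'$. By lower semicontinuity, $f$ has a density that obeys the same bounds, uniformly in $t$. In case (1) we get in particular $\nn f_\tau\le\Lambda$.

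Along a further subsequence, $\Q_{K_n}f_n$ converges weakly in $L^a_tL^{c_0}$ to some $\bar\Q\in L^a_tL^1$ with $\int\bar\Q\,dv=0$. Test the equation for $f_n$ with functions in $C_c$ and use the convergence of the flows. This gives $f=f_0\circ\Psi_{0,\cdot}+\D\bar\Q$. Hence $f$ is continuous in $L^1$ and has mass $M$.

As no mass is lost, $\rho_n(s-\frac1n)\to\rho(s)$ narrowly for each $s\in(0,t]$. Since $G\in W^{1,1}$, it follows that $S_n(s-\frac1n)\to S(s)$ in $W^{1,1}$. So $K_n(s)\to K(s,S(s))$ in $L^1$. The kernels are bounded in $L^\infty_tL^1\cap L^a_tL^\alpha$, and $a'<\alpha$. By interpolation and dominated convergence they converge in $L^1_tL^{a'}$. Also $f_n\to f$ weakly-$*$ in $L^\infty_tL^a$. Therefore $\bar\Q=\Q_{K(\cdot,S)}f$. The uniform bounds and the vague continuity of $f$ extend \eqref{mild} to $t=\tau\wedge T'$. \qed

\subsection{Proof of Theorem \ref{main}, part (3)}
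We first record additional integrability. This does not use \eqref{lip}.

\begin{lem}\label{higher}
Let $f$ be a solution with $f_0\in L^b$, where $a\le b<\alpha/2$. Almost surely, on bounded subintervals of $[0,\tau]$, $f$ belongs to $L^\infty_tL^b$ and to $L^r_tL^p_xL^q_v$ for every $b$-admissible triple.
\end{lem}
\begin{proof}
Write $K=K(\cdot,S)$. By stopping, we may assume that $\tau$, $\|K\|_{L^a(0,\tau;L^\alpha)}$ and $\|f\|_{L^\infty(0,\tau;L^a)}$ have deterministic bounds. We extend $f$ and $K$ by zero after $\tau$. For $c\in\{a,b\}$ and $\frac1{\tilde p}=\frac1c+\frac1\alpha$, the triple $(a,\tilde p,\alpha)$ is a $c$-source triple, and
\begin{equation}\label{gain}
\|\Q_K^+F\|_{L^a_tL^{\tilde p}_xL^\alpha_v}\le C\|K\|_{L^a_tL^\alpha}\|F\|_{L^\infty_tL^c}.
\end{equation}
Divide $[0,\tau]$ by stopping times into a bounded number of intervals $I_j$ on which $\|K\|_{L^a(I_j;L^\alpha)}$ is small. By \eqref{s1} and \eqref{gain}, the positive operator $\mathcal T_jF=\D(\one_{I_j}\Q_K^+F)$ is a contraction on adapted processes in $L^a_\omega L^\infty_tL^c$, for both values of $c$.

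On $I_j$ we have $f\le F_j+\mathcal T_jf$, where $F_j=f_0\circ\Psi_{0,\cdot}+\sum_{i<j}\mathcal T_if$. The case $c=a$ shows that $\mathcal T_j^nf\to0$. Thus $f\le\sum_{n\ge0}\mathcal T_j^nF_j$ on $I_j$. The case $c=b$ and induction on $j$ give $f\in L^a_\omega L^\infty_tL^b$. The remaining norms are finite by \eqref{gain} and Proposition \ref{str}.
\end{proof}

By this lemma, if $d=3$ we may increase $a$ and assume $a>\frac32$. Thus $\frac1a<1-\frac1d$ whenever $d\ge3$.

Let $f_1,f_2$ be solutions on a common bounded interval $[0,\tau]$, with kernels $K_1,K_2$. Put
\[
w=|f_1-f_2|,\quad \varrho=\int w\,dv,\quad k_1=|S_1|+|\nabla S_1|,\quad k=|S_1-S_2|+|\nabla(S_1-S_2)| .
\]
Along almost every characteristic, \eqref{lip} gives
\begin{equation}\label{kato}
\frac{dw}{dt}\le\Q_{K_1}w+C\one_V(v)\,k\,(\rho_2+f_2).
\end{equation}

\textbf{Step 1:} \emph{Uniqueness for $d=2$.} Since $p_a'<2$, we have $\|k\|_{p_a'}\le C\|w\|_1$. Integrating \eqref{kato} yields
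\[
\|w(t)\|_1\le C\int_0^t\|\rho_2\|_{p_a}\|w\|_1\,ds ,
\]
and Gronwall's lemma gives $w=0$.

\textbf{Step 2:} \emph{Uniqueness for $d\ge3$.} We have $K(t,0)=0$, so $K_1\le Ck_1$. Thus \eqref{kato} implies
\[
w\le\D g,\qquad g=C\one_V(v)\big(k_1\varrho+k\rho_2+kf_2\big).
\]
We estimate $w$ at a lower level of integrability. Choose $r_2$ with
\[
\max(a',1+\tfrac1d)<r_2<(1+\tfrac1d)a' .
\]
For small $\eps>0$ define
\[
\frac1b=1-\eps-\frac1{r_2d},\qquad \frac1{p_2}=\frac1b-\frac1{r_2d},\qquad \frac1{\tilde r}=\frac1a+\frac1{r_2},\qquad \frac1{\tilde p}=\frac1\alpha+\frac1{p_2}.
\]
The bounds on $r_2$ give $1<\tilde r<b<r_2$, so $(r_2,p_2,1)$ is $b$-admissible. Moreover $\frac1b-\frac1{\tilde r'd}=1-\eps-\frac1\alpha$. Since $\frac1a<1-\frac1d$, we can choose $\tilde q$ with
\[
\frac1a+\frac1{ad}<\frac1{\tilde q}<1-\eps-\frac1\alpha .
\]
Then $(\tilde r,\tilde p,\tilde q)$ is a $b$-source triple and $(a,p_a,\tilde q)$ is $a$-admissible. By Lemma \ref{higher}, the quantity
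\[
\Theta(I)=\|\rho_1\|_{L^a(I;L^{p_a})}+\|\rho_2\|_{L^a(I;L^{p_a})}+\|f_2\|_{L^a(I;L^{p_a}_xL^{\tilde q}_v)}
\]
is almost surely finite for $I=[0,\tau]$.

The number $\frac1{\alpha_2}=\frac1{\tilde p}-\frac1{p_a}=\frac1{p_2}-(\frac1a-\frac1d)$ is positive, since $\frac1{p_2}>1-\frac2d$ for small $\eps$. By \eqref{bessel}, $\|k\|_{\alpha_2}\le C\|\varrho\|_{p_2}$ and $\|k_1\|_\alpha\le C\|\rho_1\|_{p_a}$. H\"older's inequality now gives
\begin{equation}\label{diff}
\|g\|_{L^{\tilde r}(I;L^{\tilde p}_xL^{\tilde q}_v)}\le C\,\Theta(I)\,\|\varrho\|_{L^{r_2}(I;L^{p_2})}.
\end{equation}
The last norm is finite. Indeed, put $\theta=p_a'/p_2'$. Since $p_a>2$, for small $\eps$ we have $\theta r_2<\frac4d\le1+\frac1d<\min(a,r_2)$. So $\theta<1$, and the bound $\|\rho_i\|_{p_2}\le M^{1-\theta}\|\rho_i\|_{p_a}^\theta$ controls the norm by $M$, $|I|$ and $\Theta(I)$.

Divide $[0,\tau]$ by stopping times into intervals $I_j$ with $\Theta(I_j)\le\delta$. Almost surely finitely many suffice. If $w$ vanishes before $I_j$, then so does $g$, and \eqref{s1} and \eqref{diff} give
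\[
\|\one_{I_j}\varrho\|_{L^{\tilde r}_\omega L^{r_2}_tL^{p_2}}\le C\delta\,\|\one_{I_j}\varrho\|_{L^{\tilde r}_\omega L^{r_2}_tL^{p_2}}<\infty .
\]
For small deterministic $\delta$ we get $w=0$ on $I_j$. Induction on $j$ proves uniqueness.

\textbf{Step 3:} \emph{Strong solutions.} We adapt the argument of Yamada and Watanabe \cite{YW} to random lifetimes. Take copies $(f^i,\tau^i)_{i\ge1}$ of the solution constructed above, conditionally independent given $\beta$. As in that argument, $\beta$ is Brownian for their joint filtration $(\F_t)$. By uniqueness the copies combine to a process $\bar f$ on $[0,\bar\tau)$, where $\bar\tau=\sup_i\tau^i$.

In case (1) we have $\nn{\bar f}_{\bar\tau}\le\Lambda$. The estimate \eqref{quad} for $\bar f$ and Proposition \ref{str} bound $\bar f$ in $L^\infty(0,\bar\tau;L^a)$. By \eqref{basic} it extends to a solution on $[0,\bar\tau]$. Clearly $\PP(\bar\tau<T)\le\PP(\tau^1<T)$. In case (2), $\bar\tau=\infty$.

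The pair $(\bar f,\bar\tau)$ is a symmetric function of the copies. By the Hewitt--Savage law, applied conditionally on $\beta$, it is a function of $\beta$. Finally, an $\F_t$-measurable function of $\beta$ is almost surely a function of $\beta|_{[0,t]}$, because the later increments are independent of $\F_t$. \qed

\section{An external random force that causes blow-up}\label{sec:bu}
In this section $d\ge3$, and $K,\sigma$ are given by \eqref{exK} and \eqref{exS}. We have $\sigma=0$ for $|v|\le1$, and $\sigma=-x$ for $|x|\le1$, $|v|\ge2$. Cells with $|v|\le1$, which we call slow, run along straight lines and remain slow. All other cells never tumble.

\subsection{Trapping the fast cells}
Let $A=\{|x|\le\frac14,\ |v|\le10,\ |x\wedge v|\ge2\}$. This set has positive measure.

\begin{lem}\label{trap}
Let $0<t_0<T$ and $\eps>0$. There is a set of Brownian paths on $[0,T]$, of positive Wiener measure, on which $|X_{0,t}(z)|\le\eps$ for all $t\in[t_0,T]$ and almost all $z\in A$.
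\end{lem}
\begin{proof}
Consider the linear system $dX=V\,dt$, $dV=-X\,d\beta$. It conserves $X\wedge V$. With $U=V+\beta X$ it reads
\[
\dot X=U-\beta X,\qquad \dot U=\beta(U-\beta X).
\]
Its fundamental matrix therefore depends continuously on $\beta\in C([0,T])$.

Choose a smooth function $0<w\le1$ with $w(0)=1$, $\dot w(0)=0$ and $w\le\eps$ on $[t_0,T]$. We use the classical Ermakov substitution. Define $B$ and $\vartheta$ by
\[
\dot B=40^2w^{-4}-\ddot w/w,\qquad \dot\vartheta=40w^{-2},\qquad B(0)=\vartheta(0)=0 .
\]
Differentiation shows that $we^{i\vartheta}$ solves $\ddot u=-\dot Bu$. So for $\beta=B$ the solution is
\[
X_t=w(t)\big(x\cos\vartheta(t)+\tfrac1{40}v\sin\vartheta(t)\big),
\]
and $|X_t|\le\frac12w(t)$ for $z\in A$. For $\beta$ in a uniform neighbourhood of $B$ we still have $|X_t|\le\frac34w(t)$ for all $z\in A$ and $t\le T$. This neighbourhood has positive Wiener measure. On it, $|V_t|\ge|x\wedge v|/|X_t|>2$. The trajectories thus stay in the region where $\sigma=-x$, and they coincide with those of \eqref{sde}.
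\end{proof}

\begin{example}\label{ex}
The same linear system shows that \eqref{jac} does not follow from Assumption \ref{assS}, in any dimension. Take $\sigma^k=-\zeta(|x-x_k|)(x-x_k)$ with disjoint supports. At the rest point $(x_k,0)$ we have $D_vX_{0,t}=u_k(t)\,\mathrm{Id}$, where $u_k$ solves the scalar linear system driven by $\beta^k$, with initial position $0$ and velocity $1$. Let $h>0$. If $\beta^k$ is uniformly close to $t\mapsto(2\pi/h)^2t$, then $u_k$ changes sign in $(0,h)$. These events are independent and have the same positive probability. So almost surely \eqref{jac} fails for every $\tau_0>0$.
\end{example}

\subsection{Collapse of the slow cells}
For slow cells the tumbling rate is $\nu(x)=\int_{B_1}K(S)(x,v,v')\,dv$. It does not depend on $v'\in B_1$.

\begin{lem}\label{rate}
There is $C_*=C_*(d)$ with the following property. Let $\rho\ge0$ be radial with mass $M$, let $S=G*\rho$, and let $R>0$. For almost every $x$:
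\begin{enumerate}
\item if $K(S)(x,v,v')>0$, then $x\cdot v<-\frac12|x|$;
\item if $|x|\le65R$ and $\int_{B_{|x|}}\rho\ge C_*(1+M)R$, then $\nu(x)\ge195/R$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\ell=|x|$ and $\mu=\int_{B_\ell}\rho$. Let $E(\ell)$ be the mean of $e^{\ell\omega_1}$ over the unit sphere. As a radial function it satisfies $\Delta E=E$, $1\le E\le e^\ell$ and $E'\le E$. Green's formula gives
\[
|\mathbb S^{d-1}|\,\ell^{d-1}(ES'-SE')=-\int_{B_\ell}E\rho .
\]
Hence $S'\le S$ for all $\ell$, and $S'\le S-c\mu\ell^{1-d}$ for $\ell\le1$.

If $K>0$, then $|\nabla S|\ge v\cdot\nabla S>\frac12|\nabla S|+S$. So $|S'|>2S$, which forces $S'<0$. This proves (1).

For (2), take $C_*\ge65$. Since $\mu\le M$, we have $R\le1/C_*$ and so $\ell\le1$. As $G\le C|x|^{2-d}$, Newton's theorem gives $S\le CM\ell^{2-d}$. Integrating over $\{v\in B_1:v\cdot x\le-\frac34|x|\}$, we obtain
\[
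\nu\ge c\,(-\tfrac14S'-S)\ge\ell^{1-d}(c_1\mu-C_1M\ell).
\]
For large $C_*$ the bracket is at least $\frac12c_1C_*R$. Also $\ell^{1-d}\ge(65R)^{-2}$, because $d\ge3$. Enlarging $C_*$ proves (2).
\end{proof}

We need to follow part of the slow population. Let $f$ be a path of a solution, and let $0\le F_1\le f(t_1)$ be supported in $B_R\times B_1$. Consider the linear equation
\begin{equation}\label{sub}
\partial_tF+v\cdot\nabla_xF=\Q^+_{K(S)}F-\nu F,\qquad F(t_1)=F_1,\qquad |v|\le1 .
\end{equation}
Solve it along straight lines, with $\nu$ in an integrating factor, by iterating on the gain term starting from zero. The iterates increase and are bounded by $f$. Their limit is a solution with $0\le F\le f$ that is supported in $|x|\le R+t-t_1$. Its gain and loss terms are integrable, so its mass is constant.

\begin{lem}\label{step}
Let $f$ be a path of a solution on $I=[t_1,t_1+64R]$ with radial density $\rho$. Suppose that $\int_{B_R\times B_1}f(t_1)\ge m>0$, and that one of the following holds:
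\begin{enumerate}
\item[(a)] $m\ge8C_*(1+M)R$;
\item[(b)] $\int_{B_{R/192}}\rho(t)\ge C_*(1+M)R$ for all $t\in I$.
\end{enumerate}
Then $\int_{B_{R/8}\times B_1}f(t_2)\ge m/2$ for some $t_2\in I$.
\end{lem}
\begin{proof}
Let $F$ solve \eqref{sub} with a datum of mass $m$. On $I$ it is supported in $|x|\le65R$. Define
\[
\psi=\big(x\cdot v+\tfrac12|x|\big)_+,\qquad P(t)=\int|x|F\,dz,\qquad \nu_0=195/R .
\]
For $|v|\le1$ we have $\psi\le\frac32|x|$ and $v\cdot\nabla_x\psi\le\frac32$. By Lemma \ref{rate}(1), $\psi$ vanishes on the support of the gain term. Testing \eqref{sub} with $\psi$ gives
\[
\int_I\!\int\nu\psi F\le\tfrac32mR+\tfrac32m\cdot64R=\tfrac12\nu_0mR^2 .
\]
Testing with $\frac12|x|^2$ gives $\frac d{dt}\int\frac12|x|^2F=\int x\cdot v\,F\le\int\psi F-\frac12P$. We integrate in time and split according to whether $\nu\ge\nu_0$. This yields
\begin{equation}\label{vir}
\frac12\int_IP\,dt\le\frac12mR^2+\int_I\!\int\psi F\le mR^2+\frac32\int_I\!\int_{\{\nu<\nu_0\}}|x|F .
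\end{equation}

In case (a), let $B(t)$ be a ball about the origin that carries mass $m/8$ of $F(t)$. By Lemma \ref{rate}(2), $\nu\ge\nu_0$ on the part of $B_{65R}$ outside $B(t)$. The innermost eighth of the mass carries at most an eighth of $P$. So the last term in \eqref{vir} is at most $\frac3{16}\int_IP\,dt$.

In case (b), Lemma \ref{rate}(2) gives $\nu\ge\nu_0$ for $R/192\le|x|\le65R$. So the last term in \eqref{vir} is at most $\frac32\cdot64R\cdot\frac{mR}{192}=\frac12mR^2$.

In both cases $\int_IP\,dt\le\frac{16}5mR^2$. Hence $P(t_2)\le mR/20$ for some $t_2\in I$. At this time the mass of $F$ outside $B_{R/8}$ is at most $\frac25m$.
\end{proof}

\subsection{Proof of Theorem \ref{blow}}
\textbf{Step 1:} \emph{Symmetry.} Let $f$ be a solution on $[0,\tau]$. The kernel and the noise are equivariant under $O(d)$, so $f(t,Ox,Ov)$ is a solution on the same basis. Apply Theorem \ref{main}(3) to a countable dense set of matrices $O$. It follows that almost surely $\rho(t)$ is radial for all $t\le\tau$.

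\textbf{Step 2:} \emph{Choice of the event.} Let $m_A=\int_Af_0>0$. Choose $R_0>0$ with $C_*(1+M)R_0\le m_A$ and $74R_0\le T$. Put
\[
t_0=\tfrac12R_0,\qquad m_0=\int_{B_{R_0/2}\times B_1}f_0>0,\qquad R_n=8^{-n}R_0,\qquad m_n=2^{-n}m_0 .
\]
Choose $n_0$ such that $m_n\ge8C_*(1+M)R_n$ for $n\ge n_0$. Let $\Omega_0$ be the event of Lemma \ref{trap} with $\eps=R_{n_0}/192$. Its probability $c>0$ does not depend on the solution.

\textbf{Step 3:} \emph{Iteration.} Consider a path in $\Omega_0\cap\{\tau\ge T\}$. Cells that start in $A$ never tumble. Hence $\int_{B_\eps}\rho(t)\ge m_A$ for $t\in[t_0,T]$. By \eqref{sub} we also have $\int_{B_{R_0}\times B_1}f(t_0)\ge m_0$.

We apply Lemma \ref{step} repeatedly, using (b) for $n<n_0$ and (a) for $n\ge n_0$. This gives times $t_n\le t_{n+1}\le t_n+64R_n$ with
\[
\int_{B_{R_n}\times B_1}f(t_n)\ge m_n .
\]
All these times are below $\frac12R_0+\frac{512}7R_0<T$. Since $d/a'\ge1$, H\"older's inequality gives
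\[
\|f(t_n)\|_a\ge c'\,m_nR_n^{-d/a'}\longrightarrow\infty .
\]
On the other hand, $f\in C([0,T];L^1)\cap L^\infty(0,T;L^a)$, so $\|f(t)\|_a$ is bounded for all $t\le T$ by Fatou's lemma. Thus $\Omega_0\cap\{\tau\ge T\}$ is a null set, and $\PP(\tau<T)\ge c$.

\textbf{Step 4:} \emph{Weak martingale solutions.} Suppose that $f$ is a solution on $[0,T]$ in the sense of \cite[Definition 2.1]{GHN}. Then $f$ is nonnegative and adapted, its collision term is locally integrable, and almost surely $f\in L^\infty_tL^1\cap L^r_tL^p_xL^q_v$, where
\[
2<r\le\tfrac{d+3}2,\qquad \tfrac d2\le b\le r,\qquad \tfrac1p=\tfrac1b-\tfrac1{rd},\qquad \tfrac1q=\tfrac1b+\tfrac1{rd}.
\]
The prescribed quadratic and cross variations identify the martingale part of $\la f,\varphi\ra$ as $\int\la f,\sigma\cdot\nabla_v\varphi\ra\,d\beta$.

Since $\sigma$ is smooth, $\varphi_t=\varphi\circ\Psi_{0,t}$ is a smooth, compactly supported solution of the homogeneous transport equation for every $\varphi\in C_c^\infty$. Stop it when its support leaves a large ball or a high Sobolev norm becomes large. It\^o's product rule then applies to the pairing of $H^{-k}_{\rm loc}$ with $H^k$, for large $k$. The transport terms cancel, as $\dv_v\sigma=0$, and leave $d\la f,\varphi_t\ra=\la\Q_Kf,\varphi_t\ra\,dt$. This is \eqref{mild}.

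Consequently $f=f_0\circ\Psi_{0,t}$ for $|v|>1$. Thus $f$ has almost surely bounded velocity support, and $\rho\in L^r_tL^p_x$. By \eqref{bessel} and $b\le d$,
\[
\Q_K^+f\le C\one_V(v)(S+|\nabla S|)\rho\in L^{r/2}_tL^{\tilde p}_xL^\infty_v,\qquad \frac1{\tilde p}=\frac1b+\frac1d\Big(1-\frac2r\Big).
\]
Since $2<r\le2b$, the triple $(\frac r2,\tilde p,\infty)$ is a $b$-source triple. Proposition \ref{str} gives $f\in L^\infty_tL^b$ and $\rho\in L^b_tL^{bd/(d-1)}_x$ almost surely. Interpolation with $L^\infty_tL^1$ gives the same with $b$ replaced by $\frac d2$. By \eqref{basic}, $f$ is then a solution on $[0,T]$ in the sense of Definition \ref{def}, with $a=\frac d2$. This contradicts Step 3. \qed

\begin{thebibliography}{99}\small
\bibitem{BBGL} J.~Bennett, N.~Bez, S.~Guti\'errez and S.~Lee, On the Strichartz estimates for the kinetic transport equation, \emph{Comm. Partial Differential Equations} 39 (2014), 1821--1826.
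\bibitem{dBD} A.~de Bouard and A.~Debussche, Blow-up for the stochastic nonlinear Schr\"odinger equation with multiplicative noise, \emph{Ann. Probab.} 33 (2005), 1078--1110.
\bibitem{BC} N.~Bournaveas and V.~Calvez, Critical mass phenomenon for a chemotaxis kinetic model with spherically symmetric initial data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1871--1895.
\bibitem{BCGP} N.~Bournaveas, V.~Calvez, S.~Guti\'errez and B.~Perthame, Global existence for a kinetic model of chemotaxis via dispersion and Strichartz estimates, \emph{Comm. Partial Differential Equations} 33 (2008), 79--95.
\bibitem{CP} F.~Castella and B.~Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique, \emph{C. R. Acad. Sci. Paris S\'er. I} 322 (1996), 535--540.
\bibitem{CD} G.~Crippa and C.~De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.
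\bibitem{GHN} B.~Gess, S.~Herr and A.~Niesdroy, Existence of martingale solutions to a stochastic kinetic model of chemotaxis, arXiv:2504.00450 (2025).
\bibitem{H} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996), 403--415.
\bibitem{KT} M.~Keel and T.~Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.
\bibitem{K} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{MT} A.~Mayorcas and M.~Toma\v sevi\'c, Blow-up for a stochastic model of chemotaxis driven by conservative noise on $\R^2$, arXiv:2111.02245.
\bibitem{ODA} H.~G.~Othmer, S.~R.~Dunbar and W.~Alt, Models of dispersal in biological systems, \emph{J. Math. Biol.} 26 (1988), 263--298.
\bibitem{O} E.~Y.~Ovcharov, Strichartz estimates for the kinetic transport equation, \emph{SIAM J. Math. Anal.} 43 (2011), 1282--1310.
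\bibitem{S} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
\bibitem{YW} T.~Yamada and S.~Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.
\end{thebibliography}
\end{document}
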